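\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathbf i}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\fdd}{\stackrel{\textnormal{f.d.d.}}{=}}
\DeclareMathOperator{\eig}{eig}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On operator fractional L\'evy motion: identifiability and time reversibility from two-time distributions}
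\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we classify operator fractional L\'evy motions (ofLm) up to equality in law and determine all their time-reversible instances. With each ofLm, of moving average or real harmonizable type, we associate an explicit measure $\nu$ on $\C^p\setminus\{0\}$. We show that the process is time-reversible if and only if $\nu$ is invariant under $w\mapsto-\overline w$. This removes the minimality, invertibility and spectral assumptions from the characterizations of Boniece and Didier. We further prove that the law of an ofLm, and hence its reversibility, is determined by its two-time distributions, and that one-time distributions do not suffice. In the moving average case the Hurst matrix is always identifiable, in contrast with the Gaussian case. We also give a necessary and sufficient condition for the minimality of the moving average representation.
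\end{abstract}

\section{Introduction}

Let $X=\{X(t)\}_{t\in\R}$ be an $\R^p$-valued stochastic process. By its \emph{two-time distributions} we mean the laws of the pairs $(X(t_1),X(t_2))$, $t_1,t_2\in\R$. The process is \emph{time-reversible} when
\begin{equation}\label{e:rev}
\{X(-t)\}_{t\in\R}\fdd\{X(t)\}_{t\in\R},
\end{equation}
that is, when both sides have the same finite-dimensional distributions. For a Gaussian process, two-time distributions determine the law and therefore decide \eqref{e:rev}. For general infinitely divisible (ID) processes they do not. In this paper, we show that they do within the class of \emph{operator fractional L\'evy motions} (ofLm), and we give a criterion for \eqref{e:rev} that covers every member of this class.

OfLm was constructed by Boniece and Didier (2022). One obtains it by integrating the kernels of operator fractional Brownian motion (ofBm; Didier and Pipiras (2011)) against square integrable Poissonian noise. The time domain kernel gives moving average ofLm (maofLm), and the Fourier domain kernel gives real harmonizable ofLm (rhofLm). Their scalar forerunners appear in Marquardt (2006) and Benassi et al.\ (2002). Either type is specified by a Hurst matrix $H$, a complex matrix $A$ and a L\'evy measure $\mu$.

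The reversibility of non-Gaussian linear models has mostly been studied in discrete time. See Weiss (1975), Breidt and Davis (1992) and Cheng (1999) for scalar series, and Tong and Zhang (2005) and Chan et al.\ (2006) for vector series. For ofLm, the best results we know of are the two theorems in Section 4 of Boniece and Didier (2022); our comparisons refer to the arXiv version of that paper. Their theorem on maofLm assumes that no eigenvalue of $H$ has real part $1/2$, that both coefficient matrices $M_\pm$ of the kernel are invertible, and that the integral representation is minimal in the sense of Kabluchko and Stoev (2016). Their theorem on rhofLm assumes minimality and the invertibility of $A$. They leave two questions open: when minimality holds, and to what extent the parameters of ofLm are identifiable.

We remove all of these assumptions and answer both questions. The matrix $A$ and the measure $\mu$ enter the law only through one measure $\nu$ on $\C^p\setminus\{0\}$, which we call the amplitude measure (Definition \ref{d:nu}). For maofLm, it is the image of $\mu$ under $z\mapsto Az$. Our main results are the following.
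\begin{itemize}
\item[(a)] Two ofLms with the same two-time distributions have the same law, the same type and the same amplitude measure. For maofLm they also have the same Hurst matrix. For rhofLm we describe the remaining freedom in $H$ exactly (Theorem \ref{t:id}).
\item[(b)] An ofLm of either type is time-reversible if and only if $\nu$ is invariant under $w\mapsto-\overline w$. It is enough to check \eqref{e:rev} at pairs of integer times (Theorem \ref{t:rev}), and it is not enough to check it at single times (Example \ref{x:sharp}).
\item[(c)] The moving average representation is minimal if and only if $z\mapsto Az$ is injective and nonzero on a set of full $\mu$-measure (Proposition \ref{p:min}).
\end{itemize}

Following Maruyama (1970) and Rosi\'nski (2018), we view the L\'evy measure of the process as a measure on deterministic paths. Distinguishing non-Gaussian fractional processes through the shape of their kernels is a classical theme in the stable setting (Cambanis and Maejima (1989), Samorodnitsky and Taqqu (1994), Chapter 7, Pipiras and Taqqu (2008)). A related inverse problem, in which the kernel is scalar and known, is treated in Gl\"uck et al.\ (2018). The difficulty in (a) is that two values of a path do not determine it, so paths with different locations, or different frequencies, are superposed. For maofLm, we separate them by using a differential equation satisfied by the paths to build an operator on test functions that acts as multiplication by the location. For rhofLm, we use a Fourier expansion in one time variable, and isolate each harmonic through the periodic returns of the path to the origin in the other.

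Section \ref{s:pre} sets up a parametrization that is valid for every admissible Hurst matrix. Section \ref{s:id} treats identifiability, and Section \ref{s:rev} treats time reversibility and minimality. Section \ref{s:con} lists some open problems. The proofs are collected in the Appendix.

\section{Preliminaries}\label{s:pre}

We write $M(p,\R)$ and $M(p,\C)$ for the real and complex $p\times p$ matrices, $^*$ for the adjoint and $\|\cdot\|$ for the Euclidean norm. We set $r^M=\exp(M\log r)$ for $r>0$, $\R^p_0=\R^p\setminus\{0\}$ and $\C^p_0=\C^p\setminus\{0\}$. The image of a measure $\kappa$ under a map $T$ is $T_*\kappa$. The Fourier transform is $\mathcal Fg(x)=\int e^{\ii sx}g(s)\,ds$. The letter $C$ denotes constants that may change from line to line.

\subsection{Stochastic integrals and ofLm}

Let $\widetilde N$ be a compensated Poisson random measure with $\sigma$-finite intensity $\kappa$, and let $\varphi\in L^2(\kappa)$ take values in a Euclidean space. Then
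$$
\E\exp\Big\{\ii\Big\langle u,\int\varphi\,d\widetilde N\Big\rangle\Big\}
=\exp\Big\{\int\big(e^{\ii\langle u,\varphi\rangle}-1-\ii\langle u,\varphi\rangle\big)\,d\kappa\Big\}.
$$
So the integral is centered and ID, its covariance is $\int\varphi\varphi^*d\kappa$, and its L\'evy measure is $\varphi_*\kappa$ restricted to the complement of the origin. By uniqueness in the L\'evy--Khintchine formula (Sato (1999), Theorem 8.1), two such integrals have the same law if and only if they have the same L\'evy measure.

Throughout, $A\in M(p,\C)$ is arbitrary, and $H\in M(p,\R)$ satisfies
$$
\Re\eig(H)\subseteq(0,1),\qquad D:=H-\tfrac12I.
$$
Define the square integrable kernels
$$
\widetilde g_t(x)=\frac{e^{\ii tx}-1}{\ii x}\,|x|^{-D}\big(A\,1_{\{x>0\}}+\overline A\,1_{\{x<0\}}\big),\qquad g_t=\mathcal F^{-1}\widetilde g_t .
$$

\begin{definition}[Boniece and Didier (2022)]\label{d:oflm}
Let $\mu$ be a measure on $\R^p$ in case $(i)$, and on $\C^p$ in case $(ii)$, with $\mu(\{0\})=0$ and $\int\|z\|^2\mu(dz)<\infty$. Let the intensity of $\widetilde N$ be the product of Lebesgue measure on $\R$ and $\mu$. A process $X$ whose covariance $\E X(t)X(t)^*$ is positive definite for $t\ne0$ is called
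\begin{itemize}
\item[$(i)$] a \emph{maofLm} if $\{X(t)\}\fdd\{\int g_t(s)z\,\widetilde N(ds,dz)\}$;
\item[$(ii)$] a \emph{rhofLm} if $\{X(t)\}\fdd\{\int2\Re(\widetilde g_t(x)z)\,\widetilde N(dx,dz)\}$.
\end{itemize}
\end{definition}

\subsection{A common parametrization}

\begin{definition}\label{d:nu}
The \emph{amplitude measure} of an ofLm is given, for Borel sets $B\subseteq\C^p_0$, by
$$
\nu(B)=\begin{cases}\mu\{z:Az\in B\}&\text{for maofLm},\\
\mu\{z:Az\in B\}+\mu\{z:A\overline z\in B\}&\text{for rhofLm}.\end{cases}
$$
\end{definition}

Note that $0<\int\|w\|^2\nu(dw)<\infty$. We next need a formula for $g_t$ that remains valid when $H$ has eigenvalues with real part $1/2$. The functions
$$
P(d)=2\Gamma(d+1)\cos(\pi d/2),\qquad R(d)=-2\Gamma(d+1)\frac{\sin(\pi d/2)}{d}
$$
are holomorphic and zero-free on the strip $|\Re d|<1/2$, and real for real $d$. Hence $P(D)$ and $R(D)$ are invertible real matrices. Every $w\in\C^p$ can thus be written in exactly one way as
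\begin{equation}\label{e:ab}
w=P(D)\alpha+\ii R(D)\beta,\qquad\alpha,\beta\in\R^p .
\end{equation}
For $u\neq0$, put
$$
G_w(u)=\sign(u)|u|^D\alpha+\int_1^{|u|}r^{D-I}\beta\,dr .
$$
Define the \emph{paths}
\begin{equation}\label{e:paths}
f_{s,w}(t)=G_w(t-s)-G_w(-s),\qquad
\widetilde f_{x,w}(t)=2\Re\Big(\frac{e^{\ii tx}-1}{\ii x}\,x^{-D}w\Big),
\end{equation}
for $s\in\R$ and $x>0$. We set $f_{s,w}(t)=0$ when $s\in\{0,t\}$.

\begin{proposition}\label{p:kernel}
For every $t\in\R$ and $z\in\R^p$, we have $g_t(s)z=f_{s,Az}(t)$ for a.e.\ $s$.
\end{proposition}

In the Fourier domain, $2\Re(\widetilde g_t(x)z)$ equals $\widetilde f_{x,Az}(t)$ for $x>0$ and $\widetilde f_{-x,A\overline z}(t)$ for $x<0$. So let $\Lambda_{\mathbf t}$ be the L\'evy measure of $(X(t_1),\dots,X(t_n))$, where $\mathbf t=(t_1,\dots,t_n)$. Away from the origin,
\begin{equation}\label{e:levy}
\Lambda_{\mathbf t}\text{ is the image of }
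\begin{cases}ds\,\nu(dw)\text{ on }\R\times\C_0^p\text{ under }(f_{s,w}(t_j))_{j\le n}&\text{(maofLm)},\\
dx\,\nu(dw)\text{ on }(0,\infty)\times\C_0^p\text{ under }(\widetilde f_{x,w}(t_j))_{j\le n}&\text{(rhofLm)}.\end{cases}
\end{equation}
For $c>0$ we have $f_{cs,w}(ct)=c^Df_{s,w}(t)$ and $\widetilde f_{x/c,w}(ct)=c^{D+I}\widetilde f_{x,w}(t)$. Therefore,
\begin{equation}\label{e:scale}
\Lambda_{c\mathbf t}=c\,(c^D)_*\Lambda_{\mathbf t}\quad\text{(maofLm)},\qquad
\Lambda_{c\mathbf t}=c^{-1}(c^{D+I})_*\Lambda_{\mathbf t}\quad\text{(rhofLm)},
\end{equation}
where the matrices act on each of the $n$ components. In both cases,
\begin{equation}\label{e:cov}
\Sigma(t):=\E X(t)X(t)^*=t^H\Sigma(1)t^{H^*},\qquad t>0 .
\end{equation}
Also, $X$ is continuous in mean square, because $t\mapsto\widetilde g_t$ is continuous in $L^2$.

\section{Identifiability}\label{s:id}

Our first theorem describes exactly when two sets of parameters give the same process. It also shows that this can be decided from two-time distributions.

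\begin{theorem}\label{t:id}
For $k=1,2$, let $X_k$ be an $\R^p$-valued ofLm of either type, with Hurst matrix $H_k$ and amplitude measure $\nu_k$. The following are equivalent.
\begin{itemize}
\item[$(i)$] $\{X_1(t)\}_{t\in\R}\fdd\{X_2(t)\}_{t\in\R}$;
\item[$(ii)$] $(X_1(t_1),X_1(t_2))\eqd(X_2(t_1),X_2(t_2))$ for all $t_1,t_2\in\R$;
\item[$(iii)$] $\nu_1=\nu_2$, and one of the following holds:
\begin{itemize}
\item[$(a)$] both processes are maofLms, and $H_1=H_2$;
\item[$(b)$] both processes are rhofLms, and $x^{H_2}x^{-H_1}$ preserves $\nu_1$ for every $x>0$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{example}
Let $p=2$, $A=I$, $h\in(0,1)$ and
$$
H_\theta=\begin{pmatrix}h&-\theta\\\theta&h\end{pmatrix},\qquad\theta\in\R .
$$
Then $x^{H_\theta}$ is $x^h$ times a rotation. If $\mu$ is the standard Gaussian measure on $\C^2$, all values of $\theta$ give the same rhofLm. Now let $\mu$ be the standard Gaussian measure on $\R^2$. The resulting maofLms share one covariance function, which reflects the nonuniqueness of the exponents of ofBm (Didier and Pipiras (2012)). By Theorem \ref{t:id}, no two of them have the same two-time distributions.
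\end{example}

\section{Time reversibility}\label{s:rev}

The next theorem applies to every process in Definition \ref{d:oflm}, and the criterion is the same for both types.

\begin{theorem}\label{t:rev}
Let $X$ be a maofLm or a rhofLm with amplitude measure $\nu$. The following are equivalent.
\begin{itemize}
\item[$(i)$] $X$ is time-reversible;
\item[$(ii)$] $(X(j),X(k))\eqd(X(-j),X(-k))$ for all $j,k\in\Z$;
\item[$(iii)$] $\nu$ is invariant under $w\mapsto-\overline w$.
\end{itemize}
For a maofLm, they are also equivalent to
\begin{itemize}
\item[$(iv)$] $(X(1),X(n))\eqd(X(-1),X(-n))$ for infinitely many $n\in\N$.
\end{itemize}
\end{theorem}

We now express $(iii)$ in the customary parameters. By Proposition \ref{p:kernel}, if $1/2\notin\Re\eig(H)$, there are real matrices $M_\pm$ such that
\begin{equation}\label{e:Mpm}
g_t(s)=\{(t-s)_+^D-(-s)_+^D\}M_++\{(t-s)_-^D-(-s)_-^D\}M_- .
\end{equation}
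If $H=\frac12I$, there are real matrices $M,N$ such that
\begin{equation}\label{e:MN}
g_t(s)=\{\sign(t-s)-\sign(-s)\}M+\log(|t-s|/|s|)\,N .
\end{equation}

\begin{corollary}\label{c:par}
\begin{itemize}
\item[$(i)$] A maofLm with kernel \eqref{e:Mpm} is time-reversible if and only if the images of $\mu$ under $z\mapsto(M_+z,M_-z)$ and $z\mapsto(M_-z,M_+z)$ agree on $\R^{2p}_0$. If $M_+$ is invertible and $J=M_+^{-1}M_-$, this means that $J_*\mu=\mu$ and $J^2z=z$ for $\mu$-a.e.\ $z$.
\item[$(ii)$] A maofLm with kernel \eqref{e:MN} is time-reversible if and only if the images of $\mu$ under $z\mapsto(Mz,Nz)$ and $z\mapsto(-Mz,Nz)$ agree on $\R^{2p}_0$.
\item[$(iii)$] Let $\widetilde\mu(B)=\frac12(\mu(B)+\mu\{z:\overline z\in B\})$. A rhofLm with invertible $A$ is time-reversible if and only if $z\mapsto-A^{-1}\overline Az$ preserves $\widetilde\mu$.
\end{itemize}
\end{corollary}

The last statement of $(i)$, and statement $(iii)$, are the criteria of Boniece and Didier (2022), now without the minimality assumption. The following instances lie outside the scope of their theorems.

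\begin{example}
Whatever the matrix $H$, a maofLm with $\Re A=0$ is time-reversible. A maofLm with $\Im A=0$ is time-reversible exactly when $\nu$ is symmetric. A causal maofLm, namely one with $M_-=0$ in \eqref{e:Mpm}, is never time-reversible. Finally, let $p=2$, $h\ne1/2$ and
$$
H=\begin{pmatrix}h&0\\1&h\end{pmatrix},\qquad M_+=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad M_-=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
$$
Both matrices $M_\pm$ are singular. The process is time-reversible if and only if $\mu$ is invariant under the exchange of the two coordinates.
\end{example}

\begin{example}\label{x:sharp}
In Theorems \ref{t:id} and \ref{t:rev}, two time points cannot be reduced to one, for either type.

For maofLm, we have $f_{s,w}(-t)=f_{s+t,-w}(t)$. So $X(-t)\eqd X(t)$ for every $t$ whenever $\mu$ is symmetric. This includes causal instances, which are not time-reversible.

For rhofLm, we have $\widetilde f_{x,w}(-t)=\widetilde f_{x,w'}(t)$ with $w'=-e^{-\ii tx}w$. Take $p=2$ and $H=hI$. Let $Az=(z_1,\ii z_1)$, and let $\mu$ be uniform on the circle $\{(e^{\ii\theta},0)\}$. Then $\nu$ is uniform on $\{e^{\ii\theta}(1,\ii)\}$, so $X(-t)\eqd X(t)$ for every $t$. However, $w\mapsto-\overline w$ carries this circle onto the disjoint circle $\{e^{\ii\theta}(1,-\ii)\}$.
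\end{example}

\begin{remark}
A Gaussian component is easily included. Let $Y$ be a centered Gaussian process independent of the ofLm $X$. The L\'evy--Khintchine triplets of $X+Y$ separate the two summands. Hence $X+Y$ is time-reversible if and only if both $X$ and $Y$ are, and two-time distributions again decide this. If $Y$ is an ofBm with harmonizable parameter $A_0$, the condition on $Y$ is that $A_0A_0^*$ be real (Didier and Pipiras (2011), Theorem 5.1).
\end{remark}

We finally turn to minimality, which is not used in the proofs of the results above. Following Kabluchko and Stoev (2016), a family of kernels $\{\varphi_t\}_{t\in\R}$ is \emph{minimal} for a Borel measure $\kappa$ if it meets two requirements. First, each Borel set agrees up to a $\kappa$-null set with a set in $\sigma(\varphi_t:t\in\R)$. Second, there is no set of positive measure on which every $\varphi_t$ vanishes a.e.

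\begin{proposition}\label{p:min}
\begin{itemize}
\item[$(i)$] For a maofLm, the family $\{g_t(s)z\}_{t\in\R}$ is minimal for $ds\,\mu(dz)$ if and only if $z\mapsto Az$ is injective and nowhere zero on some Borel set of full $\mu$-measure. In particular, it is minimal for every $\mu$ if either of the matrices $M_\pm$ in \eqref{e:Mpm} is invertible.
\item[$(ii)$] For a rhofLm, the family $\{2\Re(\widetilde g_t(x)z)\}_{t\in\R}$ is never minimal for $dx\,\widetilde\mu(dz)$.
\end{itemize}
\end{proposition}

\begin{remark}
By $(i)$, the minimality assumption in the moving average theorem of Boniece and Didier (2022) follows from its other assumptions. Their harmonizable theorem states minimality for $\widetilde g_t(x)z$, while its proof applies a uniqueness result to the real part of this kernel. By $(ii)$, the real part is never minimal. Corollary \ref{c:par}$(iii)$ shows that their criterion is correct nonetheless.
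\end{remark}

\section{Conclusion}\label{s:con}

We have shown that the two-time distributions of an ofLm determine its type, its amplitude measure and its law, and that two is the smallest number of time points with this property. Time reversibility amounts to a single reflection symmetry of the amplitude measure, with no restriction on $H$, $A$ or $\mu$ beyond the definition of the process.

Some questions are not settled here: $(i)$ whether one fixed pair of times, or finitely many pairs, can decide reversibility; $(ii)$ whether Theorem \ref{t:id} extends to noise with infinite variance, since our comparison of Hurst matrices and our Fourier domain argument both use second moments; $(iii)$ how to turn Theorem \ref{t:rev}$(iv)$ into an efficient statistical test.

\appendix

\section{Properties of the moving average kernel}

\noindent{\sc Proof of Proposition \ref{p:kernel}}: We start from a scalar computation (cf.\ Didier and Pipiras (2011), Proposition 3.1). Let $d\in(-1/2,0)$, $\varepsilon>0$ and $k_\pm(u)=u_\pm^de^{-\varepsilon|u|}$. The Fourier transform of $s\mapsto k_\pm(t-s)-k_\pm(-s)$ is $(e^{\ii tx}-1)\Gamma(d+1)(\varepsilon\pm\ii x)^{-d-1}$. Letting $\varepsilon\downarrow0$ in the sense of tempered distributions gives
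$$
\mathcal F\big[(t-\cdot)_\pm^d-(-\cdot)_\pm^d\big](x)=\pm\frac{e^{\ii tx}-1}{\ii x}|x|^{-d}\,\Gamma(d+1)e^{\mp\ii\sign(x)\pi d/2}.
$$
Take the difference of these two identities, and also their sum divided by $d$. This yields
\begin{align*}
\mathcal F\big[\sign(t-\cdot)|t-\cdot|^d-\sign(-\cdot)|\cdot|^d\big](x)&=\frac{e^{\ii tx}-1}{\ii x}|x|^{-d}P(d),\\
\mathcal F\Big[\int_{|\cdot|}^{|t-\cdot|}r^{d-1}dr\Big](x)&=\frac{e^{\ii tx}-1}{\ii x}|x|^{-d}\,\ii\sign(x)R(d).
\end{align*}
The bracketed functions and the right-hand sides are pointwise holomorphic in $d$ on $|\Re d|<1/2$. They are dominated by $L^2$ functions, locally uniformly in $d$. So they are holomorphic as $L^2$-valued functions, and both identities hold on the whole strip. By the Cauchy formula for matrix functions, $d$ may be replaced by $D$. Hence the Fourier transform of $s\mapsto f_{s,w}(t)$ is
$$
\frac{e^{\ii tx}-1}{\ii x}|x|^{-D}\big(P(D)\alpha+\ii\sign(x)R(D)\beta\big).
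$$
By \eqref{e:ab}, this equals $\widetilde g_t(x)z$ when $w=Az$. $\Box$

\medskip
In the next lemma, $[0,t]y$ denotes the segment $\{ry:0\le r\le t\}$. For $|r|<1$ and $y\in\R^p$, let
$$
\gamma_D(r,y)=\int_0^1\big((1-ru)^{D-I}-I\big)y\,du .
$$
This function is smooth, with $\gamma_D(0,y)=0$ and $2\partial_r\gamma_D(0,y)=(I-D)y$.

\begin{lemma}\label{l:path}
Let $s\ne0$, $f=f_{s,w}$ and $y=f'(0)$.
\begin{itemize}
\item[$(i)$] For $t\ne s$,
\begin{equation}\label{e:ode}
(t-s)f'(t)=Df(t)-sy .
\end{equation}
\item[$(ii)$] If $|t|<|s|$, then $f(t)=t\,(y+\gamma_D(t/s,y))$.
\item[$(iii)$] If $0<s<t$, then $w\mapsto(y,f(t))$ is a real-linear bijection from $\C^p$ onto $\R^{2p}$.
\item[$(iv)$] If $s=1$ and $w\ne0$, then $f(t)\notin[0,t]y$ for some $t\in(1,2)$.
\item[$(v)$] If $w\neq0$, then $f|_{\R\setminus\{s\}}$ has no $C^1$ extension to $\R$.
\end{itemize}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{e:Gprime}
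G_w'(u)=|u|^{D-I}\big(D\alpha+\sign(u)\beta\big),\qquad D\int_1^{|u|}r^{D-I}dr=|u|^D-I .
\end{equation}
Hence $uG_w'(u)=DG_w(u)+\beta$. Subtracting this identity at $u=-s$ from the same identity at $u=t-s$ gives $(i)$. If $|t|<|s|$, then \eqref{e:Gprime} gives $f'(t)=(1-t/s)^{D-I}y$, and $(ii)$ follows by integration.

For $(iii)$, suppose $y=0$. Then $\beta=D\alpha$, and \eqref{e:Gprime} gives $f(t)=2(t-s)^D\alpha$. So the map is injective, and therefore bijective.

Suppose $(iv)$ fails. Then $y\ne0$ by $(iii)$, and $f=\varphi y$ on $(1,2)$ for a smooth scalar function with $0\le\varphi\le2$. By \eqref{e:ode},
$$
(t-1)\varphi'(t)\,y=\varphi(t)Dy-y .
$$
So $\varphi\not\equiv0$, and $Dy=dy$ for some real $d$. Necessarily $|d|<1/2$. Thus $(t-1)\varphi'(t)\le2|d|-1<0$. This forces $\varphi(t)\to\infty$ as $t\downarrow1$, a contradiction.

For $(v)$, note that $|u|^{I-D}\to0$ as $u\to0$. So by \eqref{e:Gprime}, $f'$ can be bounded near $s$ only if $D\alpha=\beta=0$. In that case $G_w(u)=\sign(u)\alpha$, and $f$ jumps by $2\alpha\ne0$ at $s$.
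\end{proof}

\section{Proofs: Section \ref{s:id}}

We treat the two types in separate propositions. Objects attached to $X_k$ carry the index $k$.

\begin{proposition}\label{p:ma}
Let $X_1,X_2$ be maofLms. Suppose that for each $t>0$ there is a sequence $\tau_n\downarrow0$ with $(X_1(\tau_n),X_1(t))\eqd(X_2(\tau_n),X_2(t))$. Then $H_1=H_2$ and $\nu_1=\nu_2$.
\end{proposition}

\begin{proof}
Let $m_k=ds\,\nu_k(dw)$. In integrals with respect to $m_k$, we write $f$ for the path $f_{s,w}$ built from $D_k$, and $y=f'(0)$.

\medskip\noindent\emph{Step 1: an observable occupation measure.} Let $\rho_k$ be the image of $dt\,m_k$ under $(t,s,w)\mapsto(t,y,f(t))$, restricted to $(0,\infty)\times\R^p\times\R^p_0$. For $\varepsilon>0$,
\begin{equation}\label{e:cheb}
m_k\{\|f(t)\|\ge\varepsilon\}\le\varepsilon^{-2}\E\|X_k(t)\|^2 ,
\end{equation}
and the right-hand side is bounded on bounded sets of $t$.

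Let $F(y,h)$ be bounded and continuous, and zero for $\|h\|\le\varepsilon$. By \eqref{e:levy} and the hypothesis, $\int F(f(\tau_n)/\tau_n,f(t))\,dm_k$ does not depend on $k$. By \eqref{e:cheb} and dominated convergence, neither does its limit $\int F(y,f(t))\,dm_k$. Integrating in $t$, we obtain
\begin{equation}\label{e:rho}
\rho_1=\rho_2 .
\end{equation}

\noindent\emph{Step 2: the matrix $K=D_2-D_1$ is skew-adjoint.} The two processes have the same $\Sigma(t)$ for $t>0$. Put $Q=\int_1^\infty t^{-3}\Sigma(t)\,dt$. By \eqref{e:cov}, this integral converges and is positive definite. Integrating the derivative of $t^{-2}\Sigma(t)$ over $(1,\infty)$ gives
$$
(I-D_k)Q+Q(I-D_k)^*=\Sigma(1)+Q,\qquad k=1,2 .
$$
Hence $K$ is skew-adjoint for the inner product $(a,b)_Q=a^*Q^{-1}b$. Moreover,
$$
(y,(I-D_1)y)_Q=(y,(I-D_2)y)_Q>0,\qquad y\ne0 .
$$
So if $(I-D_1)y$ and $(I-D_2)y$ are proportional, they are equal. In other words,
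\begin{equation}\label{e:indep}
Ky\ne0\quad\Longrightarrow\quad(I-D_1)y\text{ and }(I-D_2)y\text{ are linearly independent.}
\end{equation}

\noindent\emph{Step 3: $Ky=0$ holds $m_1$-a.e.} Suppose not. Then there is $y_0$ with $Ky_0\ne0$ such that $m_1\{y\in B\}>0$ for every closed ball $B$ centered at $y_0$. We construct a set that is charged by $\rho_1$ but not by $\rho_2$.

By \eqref{e:indep}, there are closed balls $O_k$ centered at $(I-D_k)y_0$ such that every pair in $O_1\times O_2$ is linearly independent. The double cones $\mathcal C_k=\R O_k$ are closed and meet only at $0$. Choose $B\not\ni0$ and $r_1\in(0,1)$ so that $2\partial_r\gamma_{D_k}(r,y)$ lies in the interior of $O_k$ for $|r|\le r_1$, $y\in B$ and $k=1,2$. Since $O_k$ is convex,
\begin{equation}\label{e:chord}
\gamma_{D_k}(r,y)-\gamma_{D_k}(r',y)\in\mathcal C_k\setminus\{0\}\qquad\text{for }y\in B\text{ and distinct }r,r'\in[-r_1,r_1].
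\end{equation}
The set $(I-D_2)B$ is compact and lies in the interior of $O_2$. So we can choose $r_0\in(0,r_1]$ such that every $\zeta=\gamma_{D_1}(r,y)$ with $|r|\le r_0$ and $y\in B$ satisfies $y+\zeta\ne0$ and
\begin{equation}\label{e:dir}
(I-D_2)y+(I-D_2-\lambda I)\zeta\in O_2\qquad\text{for all real }|\lambda|\le1/r_1 .
\end{equation}
Consider the $\sigma$-compact set
$$
S=\big\{\big(t,\,y,\,t(y+\gamma_{D_1}(r,y))\big):\ t>0,\ y\in B,\ 0<|r|\le r_0\big\}.
$$
By Lemma \ref{l:path}$(ii)$, a $D_1$-path with $y\in B$ satisfies $(t,y,f(t))\in S$ for $0<t\le r_0|s|$. Hence $\rho_1(S)>0$.

Now take a $D_2$-path with $s\neq0$ and $y\in B$. Put $\zeta(t)=f(t)/t-y$ and
$$
T=\{t>0:\ t\ne s,\ (t,y,f(t))\in S\}.
$$
Let $t\in T$. Then $\zeta(t)\in\mathcal C_1\setminus\{0\}$ by \eqref{e:chord}. If $t\le r_1|s|$, we would also have $\zeta(t)=\gamma_{D_2}(t/s,y)\in\mathcal C_2$, which is impossible. So $|s/t|<1/r_1$. By \eqref{e:ode} and \eqref{e:dir},
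$$
(s-t)\zeta'(t)=(I-D_2)y+\big(I-D_2-(s/t)I\big)\zeta(t)\in O_2 .
$$
Thus $\zeta'(t)\notin\mathcal C_1$. On the other hand, by \eqref{e:chord}, every difference quotient of $\zeta$ between two points of $T$ lies in the closed set $\mathcal C_1$. Therefore $t$ is an isolated point of $T$. It follows that $T$ is countable, so $\rho_2(S)=0$. This contradicts \eqref{e:rho}.

\medskip\noindent\emph{Step 4: $H_1=H_2$.} We have $f'_{s,w}(1)=f'_{s-1,w}(0)$, and $m_1$ is invariant under translations in $s$. So Step 3 also gives $Kf'(1)=0$ $m_1$-a.e. By \eqref{e:ode} at $t=1$, we get $KD_1f(1)=0$ $m_1$-a.e. Since $\Sigma(1)=\int f(1)f(1)^*dm_1$ is invertible, $KD_1=0$. Exchanging the roles of the two processes gives $KD_2=0$. Hence $K^2=0$. As $K$ is skew-adjoint, $K=0$. From now on, we write $D=D_1=D_2$.

\medskip\noindent\emph{Step 5: recovering the location $s$.} The set
$$
U=\{(t,y,h)\in[0,\infty)\times\R^p\times\R^p:\ h\notin[0,t]y\}
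$$
is relatively open in the half-space $t\ge0$. It has the property that
\begin{equation}\label{e:back}
(t,y,h)\in U,\ \ 0\le r\le t\quad\Longrightarrow\quad(t-r,y,h-ry)\in U .
\end{equation}
Let $\mathcal D$ be the space of smooth functions on the closed half-space whose support is a compact subset of $U$. On such a support, both $\|h\|$ and $\|h-ty\|$ are bounded away from $0$. For $F\in\mathcal D$, put
$$
\chi(t,y,h)=-\int_0^\infty F(t+r,y,h+ry)\,dr,\qquad
\mathcal TF=\chi+t\,\partial_t\chi+\langle Dh,\nabla_h\chi\rangle .
$$
By \eqref{e:back}, $\chi\in\mathcal D$. So $\mathcal T$ maps $\mathcal D$ into itself. Also, $\partial_t\chi+\langle y,\nabla_h\chi\rangle=F$. Along a path, \eqref{e:ode} therefore gives, for $t\ne s$,
$$
\frac d{dt}\big[(t-s)\chi(t,y,f(t))\big]=(\mathcal TF-sF)(t,y,f(t)).
$$
The bracket vanishes at $t=0$, because $(0,y,0)\notin U$. It vanishes for large $t$, and it tends to $0$ as $t\to s$. The right-hand side is bounded in $t$. Integrating over $(0,\infty)$, we obtain the key identity
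\begin{equation}\label{e:key}
\mathcal I(\mathcal TF)=s\,\mathcal IF,\qquad\text{where}\quad\mathcal IF(s,w):=\int_0^\infty F(t,y,f(t))\,dt .
\end{equation}
By \eqref{e:cheb}, $\mathcal IF\in L^1(m_k)$ and $\int\mathcal IF\,dm_k=\int F\,d\rho_k$ for all $F\in\mathcal D$. Iterating \eqref{e:key} and using \eqref{e:rho}, we see that
$$
\int s^n\,\mathcal IF\,dm_k=\int\mathcal T^nF\,d\rho_k,\qquad n=0,1,2,\dots,
$$
does not depend on $k$.

For bounded $t$ and $y$ and large $|s|$, Lemma \ref{l:path}$(ii)$ gives $\|f(t)-ty\|\le C/|s|$. Since $\|h-ty\|$ is bounded below on $\supp F$, the function $\mathcal IF$ vanishes for $s$ outside a bounded interval that depends only on $F$. By the Weierstrass approximation theorem,
$$
\int\phi(s)\,\mathcal IF\,dm_1=\int\phi(s)\,\mathcal IF\,dm_2,\qquad\phi\in C(\R),\ F\in\mathcal D .
$$
Consequently, the images of $dt\,ds\,\nu_1(dw)$ and $dt\,ds\,\nu_2(dw)$ under the map $\Theta(t,s,w)=(s,t,y,f(t))$ agree on $\R\times U$.

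\medskip\noindent\emph{Step 6: $\nu_1=\nu_2$.} By Lemma \ref{l:path}$(iii)$, $\Theta$ is a homeomorphism from $\{0<s<t\}\times\C^p$ onto $\{0<s<t\}\times\R^{2p}$. So the two measures $dt\,ds\,\nu_k(dw)$ agree on the open set $\{0<s<t\}\cap\Theta^{-1}(\R\times U)$. Let $w\ne0$. By Lemma \ref{l:path}$(iv)$, this open set contains a point $(t,1,w)$, and hence a product neighborhood of that point. Thus $\nu_1=\nu_2$ on a neighborhood of $w$. Since $w\in\C^p_0$ was arbitrary, $\nu_1=\nu_2$.
\end{proof}

\begin{proposition}\label{p:rh}
Let $X_1,X_2$ be rhofLms with the same two-time distributions. Then $(x^{-H_1})_*\nu_1=(x^{-H_2})_*\nu_2$ for every $x>0$.
\end{proposition}

\begin{proof}
For $v\in\C^p$, put $u_v(\theta)=\Re((e^{\ii\theta}-1)v)$. Then $\widetilde f_{x,w}(t)=u_v(tx)$ with $v=-2\ii x^{-D-I}w$. Let $m_k$ now be the image of $dx\,\nu_k(dw)$ under $(x,w)\mapsto(x,-2\ii x^{-D_k-I}w)$. This measure on $(0,\infty)\times\C^p_0$ does not charge any set $\{x\}\times\C^p_0$. Furthermore,
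\begin{equation}\label{e:mom}
\int(1\wedge x^2)\|v\|^2\,dm_k<\infty,\qquad\|u_v(tx)\|\le(2+|t|)(1\wedge x)\|v\| .
\end{equation}
We show that the locally finite signed measure $\delta=m_1-m_2$ vanishes. By \eqref{e:levy} and the hypothesis,
\begin{equation}\label{e:null}
\int\Psi\big(u_v(t_1x),u_v(t_2x)\big)\,d\delta=0,\qquad t_1,t_2\in\R,
\end{equation}
for every Borel function $\Psi$ with $|\Psi(h_1,h_2)|\le C(\|h_1\|^2+\|h_2\|^2)$.

Let $E$ be the set of $v\in\C^p_0$ for which $\Re v$ and $\Im v$ are linearly dependent. In what follows, $\phi\in C_c^\infty(0,\infty)$ is real and is extended by zero to $\R$. We let $k_\phi$ be the Schwartz function with $\int k_\phi(t)e^{\ii t\omega}dt=\phi(\omega)$.

\medskip\noindent\emph{Step 1: $\delta$ vanishes off $E$.} Three distinct points of a circle are never collinear. So $u_v(t_1x)$ and $u_v(t_2x)$ are linearly independent if and only if $v\notin E$ and the points $1,e^{\ii t_1x},e^{\ii t_2x}$ are distinct. When $0,t_1,t_2$ are distinct, the latter condition excludes only countably many $x$.

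Let $F\in C_c^\infty(\R^p_0)$ and $\Phi\in C_c(\R^p)$ be real. In \eqref{e:null}, take $\Psi$ to be $F(h_1)\Phi(h_2)$ times the indicator that $h_1,h_2$ are linearly independent. For $t>0$ and $t_1\notin\{0,t\}$, this gives
\begin{equation}\label{e:offE}
\int_{v\notin E}F(u_v(t_1x))\,\Phi(u_v(tx))\,d\delta=0 .
\end{equation}
Expand $F(u_v(\theta))=\sum_{n\in\Z}c_n(v)e^{\ii n\theta}$. By Lemma \ref{l:coef}, $|c_n(v)|\le C\|v\|^2|n|^{-3}$ for $n\ne0$. Since $\phi$ vanishes near $0$, it follows that
\begin{equation}\label{e:sum}
\sum_{n\ge1}|\phi(nx)c_n(v)|\le C(1\wedge x^2)\|v\|^2 .
\end{equation}
Multiply \eqref{e:offE} by $k_\phi(t_1)$ and integrate in $t_1$. Fubini's theorem applies by \eqref{e:mom}, and we get
$$
\sum_{n\ge1}\int_{v\notin E}\phi(nx)c_n(v)\,\Phi(u_v(tx))\,d\delta=0,\qquad t>0 .
$$
By \eqref{e:mom} and \eqref{e:sum}, $\phi(nx)c_n(v)1_{\{v\notin E\}}\,\delta(dx,dv)$ is a finite complex measure in the variables $(n,x,v)$. The last identity persists when $\phi$ is multiplied by any smooth real function. So Lemma \ref{l:freeze}, applied with $\omega=nx$, allows us to substitute $t=\vartheta/(nx)$:
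\begin{equation}\label{e:theta}
\sum_{n\ge1}\int_{v\notin E}\phi(nx)c_n(v)\,\Phi(u_v(\vartheta/n))\,d\delta=0,\qquad\vartheta>0 .
\end{equation}

Fix $q\in\N$. In \eqref{e:theta}, take $\vartheta=2\pi q+\varepsilon$, replace $\Phi$ by $\Phi(\cdot/\varepsilon)$, and let $\varepsilon\downarrow0$. If $n$ divides $q$, then $u_v(\vartheta/n)/\varepsilon\to-\Im v/n$. Otherwise $u_v(2\pi q/n)\ne0$, because $v\notin E$, and so $\Phi(u_v(\vartheta/n)/\varepsilon)\to0$. By dominated convergence,
$$
\sum_{n\mid q}a_n=0,\qquad\text{where}\quad a_n=\int_{v\notin E}\phi(nx)c_n(v)\Phi(-\Im v/n)\,d\delta .
$$
Induction on $q$ gives $a_n=0$ for all $n\ge1$. Since $\phi$ and $\Phi$ are arbitrary and $c_{-n}=\overline{c_n}$,
$$
\int_{v\notin E}\phi(x)\Phi(\Im v)c_n(v)\,d\delta=0,\qquad n\ne0 .
$$
Now $F(-2\Re v)=F(u_v(\pi))-F(u_v(0))=-2\sum_{n\text{ odd}}c_n(v)$. By Lemma \ref{l:coef}, we may sum under the integral sign. This yields
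$$
\int_{v\notin E}\phi(x)\Phi(\Im v)F(-2\Re v)\,d\delta=0 .
$$
As $\Re v\ne0$ off $E$, we conclude that $\delta$ is carried by $(0,\infty)\times E$.

\medskip\noindent\emph{Step 2: $\delta$ vanishes on $E$.} For $v\in E$, let $L(v)$ be the line through $0$ in $\R^p$ that contains $\Re v$ and $\Im v$. Every nonzero value of $u_v$ spans $L(v)$. Fix a coordinate $j$, a number $b\in\R$, and a continuous function $\psi$ on the space of lines through $0$. In \eqref{e:null}, take
$$
\Psi(h_1,h_2)=h_{1,j}\,\psi(\R h_2)\,(e^{\ii bh_{2,j}}-1),\qquad\Psi(h_1,0)=0,
$$
and integrate against $k_\phi(t_1)\,dt_1$. Since $\int k_\phi(t_1)u_v(t_1x)\,dt_1=\frac12\phi(x)v$, we obtain
$$
\int\phi(x)\psi(L(v))\,v_j\big(e^{\ii b\,u_v(tx)_j}-1\big)\,d\delta=0,\qquad t>0 .
$$
Apply Lemma \ref{l:freeze} with $\omega=x$, the finite measure $\phi(x)\psi(L(v))v_j\|v\|\,\delta$, and the bounded functions $(e^{\ii b\,u_v(tx)_j}-1)/\|v\|$. It shows that
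\begin{equation}\label{e:xi}
\int\phi(x)\psi(L(v))\,v_j\big(e^{\ii\Re(\xi v_j)}-1\big)\,d\delta=0
\end{equation}
for $\xi=b(e^{\ii\vartheta}-1)$, where $b\in\R$ and $\vartheta>0$. These values of $\xi$ are dense in $\C$. By continuity, \eqref{e:xi} holds for all $\xi\in\C$.

Subtract \eqref{e:xi} at $\xi$ from \eqref{e:xi} at $\xi+\xi_0$. The result says that the image under $(x,v)\mapsto v_j$ of the finite measure
$$
\phi(x)\psi(L(v))\,v_j\big(e^{\ii\Re(\xi_0v_j)}-1\big)\,\delta(dx,dv)
$$
has zero Fourier transform. So this image vanishes. Near any given $v_j\ne0$, the factor $v_j(e^{\ii\Re(\xi_0v_j)}-1)$ is nonzero for a suitable $\xi_0$. By a partition of unity,
$$
\int\phi(x)\psi(L(v))\,\eta(v_j)\,d\delta=0,\qquad\eta\in C_c(\C\setminus\{0\}).
$$
The map $v\mapsto(L(v),v_j)$ is a homeomorphism of $E\cap\{v_j\ne0\}$ onto its image. So $\delta$ vanishes where $v_j\neq0$. Since $j$ was arbitrary, $\delta=0$.

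\medskip
We have shown that $m_1=m_2$. Hence, for each $\eta\in C_c(\C^p_0)$, the two functions $x\mapsto\int\eta(x^{-H_k}w)\,\nu_k(dw)$ agree a.e. They are continuous, so they agree for all $x>0$.
\end{proof}

\noindent{\sc Proof of Theorem \ref{t:id}}: The implication $(i)\Rightarrow(ii)$ is trivial. The implication $(iii)\Rightarrow(i)$ follows from \eqref{e:levy}, since $\widetilde f_{x,w}$ depends on $H$ and $w$ only through $x^{-H}w$.

Assume $(ii)$. If both processes are maofLms, Proposition \ref{p:ma} gives $(iii)$. If both are rhofLms, Proposition \ref{p:rh} at $x=1$ gives $\nu_1=\nu_2$, and at general $x$ it gives $(b)$.

It remains to exclude different types. Let $\Lambda_t$ and $\Sigma(t)$ be the common L\'evy measure and covariance at a single time $t>0$. Put
$$
n_t(r)=\Lambda_t\{h:\ h^*\Sigma(t)^{-1}h>r^2\}.
$$
By \eqref{e:scale} and \eqref{e:cov}, we have $n_t(r)=t\,n_1(t^{1/2}r)$ for any maofLm, and $n_t(r)=t^{-1}n_1(t^{-1/2}r)$ for any rhofLm. If both relations hold, the choice $r=t^{1/2}$ gives $n_1(t)=n_1(1)t^{-2}$ for all $t>0$. This is incompatible with
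$$
\int_0^\infty2r\,n_1(r)\,dr=\int h^*\Sigma(1)^{-1}h\,\Lambda_1(dh)=p .\qquad\Box
$$

\section{Proofs: Section \ref{s:rev}}

\noindent{\sc Proof of Theorem \ref{t:rev}}: In the coordinates \eqref{e:ab}, the map $w\mapsto-\overline w$ is $(\alpha,\beta)\mapsto(-\alpha,\beta)$. So $G_{-\overline w}(u)=G_w(-u)$, and \eqref{e:paths} gives
$$
f_{s,w}(-t)=f_{-s,-\overline w}(t),\qquad\widetilde f_{x,w}(-t)=\widetilde f_{x,-\overline w}(t).
$$
By \eqref{e:levy}, $X^-(t):=X(-t)$ is therefore an ofLm of the same type as $X$, with parameters $(H,-\overline A,\mu)$. Its amplitude measure is the image of $\nu$ under $w\mapsto-\overline w$. This proves $(iii)\Rightarrow(i)$. Clearly, $(i)$ implies $(ii)$ and $(iv)$.

The processes $X$ and $X^-$ obey the same scaling relation \eqref{e:scale}. So if their laws agree at a pair of times $(t_1,t_2)$, they agree at $(ct_1,ct_2)$ for every $c>0$. Under $(ii)$, they thus agree at all rational pairs, and then at all pairs by mean square continuity. Theorem \ref{t:id} yields $(iii)$. Under $(iv)$, they agree at $(t/n,t)$ for every $t>0$ and infinitely many $n$. Proposition \ref{p:ma} yields $(iii)$. $\Box$

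\medskip
\noindent{\sc Proof of Corollary \ref{c:par}}: In case $(i)$, $D$ is invertible. Up to an additive constant,
$$
G_w(u)=u_+^D(\alpha+D^{-1}\beta)+u_-^D(-\alpha+D^{-1}\beta).
$$
So $M_\pm z=\pm\alpha+D^{-1}\beta$ when $w=Az$. Thus $(M_+z,M_-z)$ is the image of $Az$ under a real-linear isomorphism, which turns $w\mapsto-\overline w$ into the exchange of the two components. This proves the first claim.

If $M_+$ is invertible, the criterion says that $z\mapsto(z,Jz)$ and $z\mapsto(Jz,z)$ send $\mu$ to the same measure. Comparing first marginals gives $J_*\mu=\mu$. The first image is carried by the graph of $J$, so $J^2z=z$ $\mu$-a.e. Conversely, under these two conditions $(Jz,z)=(Jz,J(Jz))$ $\mu$-a.e., and the two images agree.

In case $(ii)$, we have $D=0$ and $(\alpha,\beta)=(Mz,Nz)$, and the claim follows. In case $(iii)$, $\nu=2A_*\widetilde\mu$. So the criterion is that $z\mapsto-A^{-1}\overline A\,\overline z$ preserve $\widetilde\mu$. The conjugation of $z$ can be dropped, since it preserves $\widetilde\mu$. $\Box$

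\medskip
\noindent{\sc Proof of Proposition \ref{p:min}}: For $(i)$, we use the version $f_{s,Az}(t)$ of the kernel. We claim that $(s,w)\mapsto(f_{s,w}(t))_{t\in\Q}$ is injective and nowhere zero on $(\R\setminus\Q)\times\C^p_0$. Suppose $f_{s,w}$ and $f_{s',w'}$ agree on $\Q$. Then they agree off $\{s,s'\}$. By Lemma \ref{l:path}$(v)$, $s=s'$. The same statement, applied to $f_{s,w-w'}$, gives $w=w'$. It also shows that $f_{s,w}$ cannot vanish on $\Q$. This proves the claim.

Suppose $z\mapsto Az$ is injective and nowhere zero on a Borel set $Z$ of full measure. Then $(s,z)\mapsto(f_{s,Az}(t))_{t\in\Q}$ is Borel, injective and nowhere zero on $(\R\setminus\Q)\times Z$, which has full measure. A Borel map between Polish spaces sends any Borel set on which it is injective to a Borel set (Kechris (1995), Section 15.A). Both requirements of minimality follow.

Conversely, assume minimality. The second requirement gives $\mu\{Az=0\}=0$. By the first, the coordinate $z$ agrees a.e.\ with a function that is measurable with respect to the kernels. Hence $z=\psi(s,Az)$ a.e., for some Borel function $\psi$. By Fubini's theorem, there is one $s$ for which this holds for $\mu$-a.e.\ $z$. So $z\mapsto Az$ is injective on a set of full measure.

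For the last assertion of $(i)$, recall from the proof of Corollary \ref{c:par} that, for real $z$, $Az=0$ implies $M_+z=M_-z=0$.

For $(ii)$, the involution $(x,z)\mapsto(-x,\overline z)$ preserves the measure $dx\,\widetilde\mu(dz)$ and each kernel $2\Re(\widetilde g_t(x)z)$. So it preserves every set in the $\sigma$-algebra generated by the kernels. But it maps the non-null set $\{x>0\}$ onto the disjoint set $\{x<0\}$. Hence $\{x>0\}$ does not belong to that $\sigma$-algebra, even up to null sets. $\Box$

\section{Auxiliary results}

Both lemmas below are needed for Proposition \ref{p:rh}.

\begin{lemma}\label{l:coef}
Let $F\in C_c^\infty(\R^p_0)$, and let $c_n(v)$ be the Fourier coefficients of $\theta\mapsto F(\Re((e^{\ii\theta}-1)v))$. There is a constant $C$, depending only on $F$, such that $|c_n(v)|\le C\|v\|^2|n|^{-3}$ for all $v\in\C^p$ and $n\ne0$.
\end{lemma}

\begin{proof}
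Write $u(\theta)=\Re((e^{\ii\theta}-1)v)$. Then $\|u\|\le2\|v\|$, and every derivative of $u$ has norm at most $\|v\|$. Choose $r$ with $\supp F\subseteq\{\|h\|\le r\}$. We have
$$
(F\circ u)'''=F'''(u)[u',u',u']+3F''(u)[u',u'']+F'(u)[u'''] .
$$
Since $\|F'(u)\|\le C\|u\|$, it follows that
$$
|(F\circ u)'''|\le C\|v\|^2\Big(1+\sum_{j=1}^p|u_j'|\,1_{\{|u_j|\le r\}}\Big).
$$
Each $u_j$ is monotone on two complementary arcs of the circle. Hence $\int_0^{2\pi}|u_j'|1_{\{|u_j|\le r\}}\,d\theta\le4r$. So the $L^1$ norm of $(F\circ u)'''$ is at most $C\|v\|^2$. Three integrations by parts complete the proof.
\end{proof}

\begin{lemma}\label{l:freeze}
Let $\lambda$ be a finite complex measure on a measurable space $Y$, and let $\omega:Y\to[a,b]\subset(0,\infty)$ be measurable. Let $\Xi(t,\cdot)$, $t>0$, be uniformly bounded measurable functions on $Y$ that are pointwise continuous in $t$. Suppose that $\int\phi(\omega)\,\Xi(t,\cdot)\,d\lambda=0$ for all $t>0$ and all smooth real $\phi$. Then $\int\Xi(\vartheta/\omega,\cdot)\,d\lambda=0$ for all $\vartheta>0$.
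\end{lemma}

\begin{proof}
For each $t$, the image of $\Xi(t,\cdot)\lambda$ under $\omega$ is zero. So $\int_{\{\omega\in B\}}\Xi(t,\cdot)\,d\lambda=0$ for every Borel set $B$. Summing over a finite partition, we get $\int\Xi(\tau(\omega),\cdot)\,d\lambda=0$ for every positive step function $\tau$ on $[a,b]$. Let $\tau(\omega)\to\vartheta/\omega$ and apply dominated convergence.
\end{proof}

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Benassi, A., Cohen, S. and Istas, J. (2002). Identification and properties of real harmonizable fractional L\'evy motions. \emph{Bernoulli} \textbf{8}, 97--115.
\item Boniece, B. C. and Didier, G. (2022). On operator fractional L\'evy motion: integral representations and time-reversibility. \emph{Adv. Appl. Probab.} \textbf{54}, 493--535. arXiv:2101.03592.
\item Breidt, F. J. and Davis, R. A. (1992). Time-reversibility, identifiability and independence of innovations for stationary time series. \emph{J. Time Ser. Anal.} \textbf{13}, 377--390.
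\item Cambanis, S. and Maejima, M. (1989). Two classes of self-similar stable processes with stationary increments. \emph{Stochastic Process. Appl.} \textbf{32}, 305--329.
\item Chan, K.-S., Ho, L.-H. and Tong, H. (2006). A note on time-reversibility of multivariate linear processes. \emph{Biometrika} \textbf{93}, 221--227.
\item Cheng, Q. (1999). On time-reversibility of linear processes. \emph{Biometrika} \textbf{86}, 483--486.
\item Didier, G. and Pipiras, V. (2011). Integral representations and properties of operator fractional Brownian motions. \emph{Bernoulli} \textbf{17}, 1--33.
\item Didier, G. and Pipiras, V. (2012). Exponents, symmetry groups and classification of operator fractional Brownian motions. \emph{J. Theoret. Probab.} \textbf{25}, 353--395.
\item Gl\"uck, J., Roth, S. and Spodarev, E. (2018). A solution to a linear integral equation with an application to statistics of infinitely divisible moving averages. arXiv:1807.02003.
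\item Kabluchko, Z. and Stoev, S. (2016). Stochastic integral representations and classification of sum- and max-infinitely divisible processes. \emph{Bernoulli} \textbf{22}, 107--142.
\item Kechris, A. S. (1995). \emph{Classical Descriptive Set Theory}. Springer.
\item Marquardt, T. (2006). Fractional L\'evy processes with an application to long memory moving average processes. \emph{Bernoulli} \textbf{12}, 1099--1126.
\item Maruyama, G. (1970). Infinitely divisible processes. \emph{Theory Probab. Appl.} \textbf{15}, 1--22.
\item Pipiras, V. and Taqqu, M. S. (2008). Identification of periodic and cyclic fractional stable motions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{44}, 612--637.
\item Rosi\'nski, J. (2018). Representations and isomorphism identities for infinitely divisible processes. \emph{Ann. Probab.} \textbf{46}, 3229--3274.
\item Samorodnitsky, G. and Taqqu, M. S. (1994). \emph{Stable Non-Gaussian Random Processes}. Chapman \& Hall.
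\item Sato, K. (1999). \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.
\item Tong, H. and Zhang, Z. (2005). On time-reversibility of multivariate linear processes. \emph{Statist. Sinica} \textbf{15}, 495--504.
\item Weiss, G. (1975). Time-reversibility of linear stochastic processes. \emph{J. Appl. Probab.} \textbf{12}, 831--836.
\end{list}

\end{document}
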